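# The asymmetry of the h-vector of an almost Gorenstein domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which sequences of differences $h_{s-i}-h_i$ occur for the $h$-vectors of almost Gorenstein standard graded domains, and which of them force a Cohen–Macaulay standard graded domain to be almost Gorenstein. For every sequence that occurs but does not force the property, we construct two domains with the same $h$-vector, exactly one of which is almost Gorenstein. We also prove that normal almost Gorenstein domains satisfy further inequalities, which fail without normality.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. A *CM domain* means a Cohen–Macaulay standard graded $k$-algebra that is a domain. Let $R$ be a CM domain of dimension $d$, with Hilbert series $(h_0+\dots+h_st^s)/(1-t)^d$ and $h_s\ne0$. Following [GTT], $R$ is *almost Gorenstein* if there is a graded exact sequence
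$$0\to R\to\omega_R(d-s)\to C\to0$$
in which the minimal number of generators $\mu(C)$ equals the multiplicity $e(C)$.

Define the *defect* of $R$ to be $c(R)=(c_0,\dots,c_{s-1})$, where
$$c_j=(h_s+\dots+h_{s-j})-(h_0+\dots+h_j).$$
Knowing the defect is the same as knowing $s$ and all the differences $h_{s-i}-h_i$. We always have $c_j=c_{s-1-j}$.

### Previous results

Stanley proved that $c_j\ge0$ for all $j$ [S2], and that $R$ is Gorenstein if and only if $c(R)=0$ [S1]. Higashitani [H], working in characteristic zero, proved the following.

* If $h_i=h_{s-i}$ for $i<\lfloor s/2\rfloor$, then $R$ is almost Gorenstein [H, Theorem 3.1]. The hypothesis says that $c_j=0$ for all $j\ne(s-1)/2$.
* If $s\ge2$ and $R$ is almost Gorenstein, then $c_0=0$. The converse holds for $s=2,3$ [H, Theorems 4.4 and 4.7].

For $s\le1$ every CM domain is almost Gorenstein [GTT], so we assume $s\ge2$.

Higashitani also asked whether an almost Gorenstein domain can have the same $h$-vector as a CM domain that is not almost Gorenstein [H, Problem 4.6]. Hatasa and Matsushita [HM] recently found such a pair: two bipartite edge rings with $h$-vector $(1,5,10,6,1)$, hence defect $(0,1,1,0)$. They also proved that an almost Gorenstein bipartite edge ring has defect of the form $(0,q,\dots,q,0)$ and Cohen–Macaulay type $1+(s-2)q$. Other defects are known from particular families. For example, Miyazaki [M] showed that the Ehrhart rings of stable set polytopes of odd cycles of length at least 7 are almost Gorenstein with defect $(0,0,1,0,1,\dots,0,1,0,0)$.

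### New results

Call a sequence $c=(c_0,\dots,c_{s-1})$ of nonnegative integers, with $s\ge2$, *admissible* if $c_0=0$ and $c_j=c_{s-1-j}$ for all $j$. Call it *sparse* if no two consecutive entries are positive.

**Theorem A.** *Let $c$ be admissible and let $d\ge2$.*

1. *There is an almost Gorenstein CM domain of dimension $d$ with defect $c$.*
2. *If $c$ is sparse, then every CM domain with defect $c$ is almost Gorenstein.*
3. *If $c$ is not sparse, then there are two CM domains of dimension $d$ with defect $c$ and with the same $h$-vector, exactly one of which is almost Gorenstein.*

The necessary condition $c_0=0$ holds in every characteristic (Section 3). So by (1), the defects of almost Gorenstein domains with $s\ge2$ are exactly the admissible sequences.

Part (2) is an elementary extension of Higashitani's criterion. Part (3) shows that it is the best possible criterion in terms of the differences $h_{s-i}-h_i$. It also solves Higashitani's problem for every $s\ge4$, and indeed for every defect for which a solution can exist.

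For normal domains, part (1) fails.

**Theorem B.** *Let $R$ be a normal CM domain with $s\ge2$, and put $\gamma_j=c_0+\dots+c_j$.*

1. *If $R$ is almost Gorenstein, then*
$$\gamma_i+\gamma_j\le\gamma_{i+j}\qquad(i,j\ge0,\ i+j\le s-2).$$
*In particular $\operatorname{type}R\ge1+(s-2)(h_{s-1}-h_1)$, with equality if and only if $h_i=h_{s-i}$ for $2\le i\le s-2$.*
2. *Suppose that some nonzero homogeneous element of least degree in $\omega_R$ has a reduced divisor of zeros. Then $R$ is almost Gorenstein if and only if $h_i=h_{s-i}$ for $i<\lfloor s/2\rfloor$.*

The inequalities in (1) are sharp: they are all equalities for the Hibi rings of [H, Theorem 5.3], which have defect $(0,1,\dots,1,0)$. We do not know whether they characterize the defects of normal almost Gorenstein domains. The rings in Theorem A, unlike the pair in [HM], are not claimed to be normal.

### Method and sources

Section 4 turns a smooth curve with deficiency module $M$ into a two-dimensional CM domain whose defect and almost Gorenstein property are controlled by $M$. Section 5 constructs curves on which $M$ can be varied while the Hilbert function stays fixed.

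Section 4 adapts the twisted anticanonical divisors of Gorenstein liaison [KMMNP]. It also uses the Cayley–Bacharach description of the canonical module of a finite scheme (see [K]). The idea of using a fibration to place the failure of projective normality in chosen degrees was suggested by the toric examples of [LM].

## 2. The sparse criterion

Let $R$ be a CM domain with $s\ge2$ and irrelevant ideal $\mathfrak m$. Then $d\ge2$. Put $\Omega=\omega_R(d-s)$, a torsion-free module of rank one with initial degree $0$. Choose $0\ne\eta\in\Omega_0$, and identify $\Omega$ with a graded fractional ideal so that $\eta=1$.

We use the following facts from [H, Section 2], whose proofs do not depend on the characteristic. The module $C=\Omega/R$ is zero or Cohen–Macaulay of dimension $d-1$. Its Hilbert series is $\sum c_jt^j/(1-t)^{d-1}$, and $\mu(C)=\operatorname{type}R-1$. Hence, for any choice of $\eta$,
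$$R\text{ is almost Gorenstein}\iff\mu(C)=e(C)\iff\operatorname{type}R=1+\sum_jc_j.\tag{2.1}$$

Suppose $C\neq0$. Let $\theta=\theta_1,\dots,\theta_{d-1}$ be a linear system of parameters for $C$, and put $P=k[\theta]$. Then $C$ is a free $P$-module with $c_j$ basis elements of degree $j$. Thus $R$ is almost Gorenstein if and only if $\mathfrak mC=(\theta)C$.

**Proof of Theorem A(2).** We may assume $C\ne0$. The module $C/(\theta)C$ has Hilbert function $c$. If $c$ is sparse, then $R_1$ annihilates this module for degree reasons. Since $R_1$ generates $\mathfrak m$, we get $\mathfrak mC=(\theta)C$. ∎

## 3. A multiplicative filtration

Keep the notation of Section 2. For $j\ge0$, let $F_j$ be the $R$-submodule of $\Omega$ generated by the elements of degree at most $j$. It contains $R$.

**Lemma 3.1.** *If $R$ is almost Gorenstein, then $\Omega:F_j=F_{s-2-j}$ for $0\le j\le s-2$. Consequently $F_iF_j\subseteq F_{i+j}$ whenever $i+j\le s-2$.*

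*Proof.* We may assume $C\ne0$. Fix a homogeneous $P$-basis of $C$. Since $\mathfrak mC=(\theta)C$, the $P$-span of the basis elements of degree at most $j$ is an $R$-submodule, and so it equals $F_j/R$. Hence $\Omega/F_j$ is $P$-free, with $c_i$ basis elements in each degree $i>j$.

Apply $\operatorname{Hom}_R(-,\Omega)$ to $0\to F_j\to\Omega\to\Omega/F_j\to0$. Since $\operatorname{Hom}_R(\Omega,\Omega)=R$ and $\operatorname{Ext}_R^1(\Omega,\Omega)=0$, we obtain
$$(\Omega:F_j)/R\cong\operatorname{Ext}^1_R(\Omega/F_j,\Omega)\cong\operatorname{Hom}_P(\Omega/F_j,P)(1-s).$$
The second isomorphism is graded local duality. This module is $P$-free, with $c_{s-1-i}=c_i$ basis elements in each degree $i\le s-2-j$.

Now $\Omega:F_j\subseteq\Omega$ because $1\in F_j$. The degrees of its generators therefore give $\Omega:F_j\subseteq F_{s-2-j}$. The two modules have the same Hilbert series, so they are equal.

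If $i+j\le s-2$, then $F_iF_j\subseteq F_{s-2-j}F_j\subseteq\Omega$. Since $F_iF_j$ is generated in degrees at most $i+j$, it lies in $F_{i+j}$. ∎

Taking $i=j=0$ shows that $\Omega_0$ is a domain of finite dimension over $k$. Thus $\Omega_0=k$ and $c_0=0$. This recovers [H, Theorem 4.7] in every characteristic.

**Proof of Theorem B.** Suppose $R$ is almost Gorenstein. For a height one prime $\mathfrak p$, let $\ell_{\mathfrak p}(j)$ be the length of $(F_j/R)_{\mathfrak p}$. Since $R_{\mathfrak p}$ is a discrete valuation ring, $(F_j)_{\mathfrak p}=(\mathfrak pR_{\mathfrak p})^{-\ell_{\mathfrak p}(j)}$. Lemma 3.1 gives
$$\ell_{\mathfrak p}(i)+\ell_{\mathfrak p}(j)\le\ell_{\mathfrak p}(i+j)\qquad(i+j\le s-2).\tag{3.1}$$
The module $F_j/R$ is zero or of dimension $d-1$, and its multiplicity is $\gamma_j$. By the associativity formula,
$$\gamma_j=\sum_{\mathfrak p}\ell_{\mathfrak p}(j)\,e(R/\mathfrak p),$$
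where the sum is over homogeneous primes of height one. So (3.1) implies $\gamma_i+\gamma_j\le\gamma_{i+j}$.

In particular, for $1\le j\le s-2$ we have
$$c_j=\gamma_j-\gamma_{j-1}\ge\gamma_1=h_{s-1}-h_1.$$
The bound on the type follows from (2.1). Equality holds exactly when $c_1=\dots=c_{s-2}$, that is, when $h_i=h_{s-i}$ for $2\le i\le s-2$. This proves (1).

For (2), choose $\eta$ with reduced divisor, so that $C_{\mathfrak p}$ has length at most $1$ for every height one prime $\mathfrak p$. Put $j=\lfloor s/2\rfloor-1$. If $R$ is almost Gorenstein, then (3.1) gives $2\ell_{\mathfrak p}(j)\le1$ for all $\mathfrak p$. Hence $\gamma_j=0$, which is the stated condition. The converse is a case of Theorem A(2). ∎

## 4. From smooth curves to CM domains

We write line bundles additively. For a line bundle $L$ on a smooth connected projective curve and a general effective divisor $E$ of degree $e$,
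$$h^0(L-E)=\max\{0,\ h^0(L)-e\},\qquad h^0(L+E)=\max\{h^0(L),\ \chi(L)+e\}.\tag{4.1}$$
The first formula follows by choosing the points one at a time. The second follows from the first by Serre duality.

A *triple* $(Y,H,T)$ consists of a smooth connected projective curve $Y$, an ample line bundle $H$, and a standard graded subalgebra
$$T\subseteq S=\bigoplus_{j\ge0}H^0(Y,jH)$$
such that the *deficiency module* $M=S/T$ has finite length. Then $Y=\operatorname{Proj}T$, so $T_1$ embeds $Y$ in projective space.

**Proposition 4.1.** *Let $s\ge3$ and $r=\lfloor s/2\rfloor-1$. Let $(Y,H,T)$ be a triple and $e$ an integer such that*

* (H1) *$M_j=0$ for $j>r$;*
* (H2) *$h^0((r+1)H-K_Y)>0$ and $(2r+1)\deg H\ge2\deg K_Y+2$;*
* (H3) *$0\le e\le h^1(\mathcal O_Y)$, and $e\ge h^1(rH)$ if $s$ is even.*

*Put $\nu_j=\max\{0,\ e-h^1(jH)\}$. Then there is a two-dimensional CM domain $R$, with $h$-vector $(h_0,\dots,h_s)$, such that:*

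* (a) *$h_0+\dots+h_j=\dim T_j$ for $0\le j\le\lfloor s/2\rfloor$;*
* (b) *$c_j(R)=\dim M_j+\nu_j$ for $0\le j\le(s-1)/2$;*
* (c) *if $T_1M=0$ and $e\le h^1(rH)$, then $R$ is almost Gorenstein;*
* (d) *if $T_1M\ne0$, then $R$ is not almost Gorenstein;*
* (e) *if $e>h^1(rH)$, and either $s$ is odd or $h^1(rH)=0$, then $R$ is not almost Gorenstein.*

*Proof.* Note that $s\in\{2r+2,2r+3\}$. By (H2), $\deg K_Y<(r+1)\deg H$, so $h^1(jH)=0$ and $\nu_j=e$ for $j\ge r+1$. By (H3), $\nu_j=0$ for $j\le0$.

**Step 1: the ring.** Choose a general effective divisor $E$ of degree $e$. By (4.1) and Riemann–Roch, for all $j\in\mathbb Z$,
$$h^0(K_Y-jH)-h^0(K_Y-jH-E)=e-\nu_j,\qquad h^0(jH+E)-h^0(jH)=\nu_j.\tag{4.2}$$
These equalities are automatic for $|j|\gg0$, so they impose only finitely many open conditions on $E$. Put
$$\Delta=(s-1)H-K_Y+E.$$
By (H2), $\deg\Delta\ge\deg K_Y+2=2g(Y)$, so $\Delta$ is base point free. Since $s-2\ge r+1$, (H2) also gives a nonzero section $f_1\in H^0(\Delta-H)$. Choose $f_0\in H^0(\Delta)$ whose divisor $Z$ avoids $E$ and the zeros of $f_1$. The divisor $Z$ is nonempty because $\deg\Delta\ge\deg H$.

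Let $I=\bigoplus_jI_j$, where
$$I_j=H^0(jH-\Delta)=H^0(K_Y-(s-1-j)H-E).$$
We claim that $I_j=0$ for $j\le r+1$. In this range $s-1-j\ge r+1$, which gives the claim, unless $s$ is even and $j=r+1$. In that case $I_j=H^0(K_Y-rH-E)$, which vanishes by (H3) and (4.2).

By the claim and (H1), both $f_0I$ and $f_1I$ lie in $T$.

The quotient $\xi=-f_0/f_1$ is a rational section of $H$. Define
$$R=T[\xi]$$
inside the graded domain of rational sections of multiples of $H$. This is a standard graded domain.

The kernel of the map $T[x]\to R$, $x\mapsto\xi$, is $(f_0+xf_1)I[x]$. Indeed, this module lies in $T[x]$ and maps to zero. Conversely, a form of degree $j$ in the kernel factors over $k(Y)$ as
$$(f_0+xf_1)\sum_i\alpha_ix^i,$$
where $\alpha_i$ is a rational section of $(j-i)H-\Delta$. The polynomial $f_0+xf_1$ is primitive over the local ring of every point of $Y$. By Gauss's lemma each $\alpha_i$ is regular, so $\alpha_i\in I_{j-i}$.

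It follows that
$$A:=R/\xi R=T/f_0I,\qquad\operatorname{Hilb}_R=\frac{\operatorname{Hilb}_T-\operatorname{Hilb}_I}{1-t}=\frac{\operatorname{Hilb}_A}{1-t}.$$
The ring $A$ is the image of $T$ in
$$\mathcal L=\bigoplus_{j\in\mathbb Z}H^0(\mathcal O_Z(jH)),$$
so it is one-dimensional and Cohen–Macaulay. Hence $R$ is Cohen–Macaulay of dimension two, with the same $h$-vector and type as $A$. Since $A_j=T_j$ for $j\le r+1$, the equalities in (a) hold.

**Step 2: the canonical module of $A$.** Since $Z\cap E=\emptyset$, we have $\mathcal O_Z(K_Y+Z)\cong\mathcal O_Z((s-1)H)$. Multiplication followed by the sum of residues therefore gives perfect pairings
$$\mathcal L_j\times\mathcal L_{s-1-j}\to k.$$
The ring $\mathcal L$ is obtained from $A$ by inverting a linear form that vanishes nowhere on $Z$. Thus $H^1_{A_+}(A)=\mathcal L/A$, and local duality gives $A^\perp\cong\omega_A(1-s)$.

Let $B=S/f_0I$ be the image of $S$ in $\mathcal L$. The connecting map
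$$\mathcal L_j=H^0(\mathcal O_Z(jH+E))\to H^1(jH+E-Z)=H^0((s-1-j)H)^*$$
is the transpose of restriction to $Z$. So $(B^\perp)_j$ is the image of $H^0(jH+E)$ in $\mathcal L_j$. We obtain a chain of $A$-modules
$$A\subseteq B\subseteq B^\perp\subseteq A^\perp.$$
Its successive quotients are as follows.

* $B/A\cong M$, because $f_0I\subseteq T$.
* $A^\perp/B^\perp$ is the shifted graded dual of $M$, with degree $j$ part $(M_{s-1-j})^*$.
* $\dim(B^\perp/B)_j=\nu_j+\nu_{s-1-j}-e$.

The last formula follows from (4.2), since with $i=s-1-j$ we have
$$\dim(B^\perp)_j=h^0(jH+E)-h^0(K_Y-iH),\qquad\dim B_j=h^0(jH)-h^0(K_Y-iH-E).$$

Put $N=A^\perp/A$. If $j\le(s-1)/2$, then $s-1-j\ge r+1$, so
$$\dim N_j=\dim M_j+\nu_j.$$
In particular $N_j=0$ for $j\le0$. Thus $\omega_A(1-s)$ has initial degree $0$, and the $h$-polynomial of $A$ has degree exactly $s$. Comparing the Hilbert functions of $\omega_A(1-s)$ and $A$ gives $\dim N_j=c_j(R)$ for $0\le j\le s-1$, and $N_j=0$ for $j\ge s$. This proves (b).

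Since $1$ is a minimal generator of $A^\perp$, we have $\operatorname{type}R=1+\mu(N)$. By (2.1),
$$R\text{ is almost Gorenstein}\iff T_1N=0.\tag{4.3}$$

**Step 3: proof of (c), (d) and (e).** Under the hypotheses of (c), $\nu_j=0$ for $j\le r$. So for $j\le r$ we have $N_j=M_j$, which is killed by $T_1$.

Let $j\ge r+1$. Since $T_1$ kills the dual of $M$, we have $T_1N_j\subseteq(B^\perp/A)_{j+1}$. The latter space has dimension $\dim M_{j+1}+\nu_{s-2-j}$, which is zero because $s-2-j\le r$. Hence $T_1N=0$, proving (c).

Part (d) follows from (4.3) and $M\subseteq N$.

Under the hypotheses of (e), $\nu_r>0$. Choose $y\in H^0(rH+E)\setminus H^0(rH)$, and choose $v\in T_1$ vanishing nowhere on $E$. Then $vy\notin H^0((r+1)H)$. The restriction map $H^0((r+1)H+E)\to\mathcal L_{r+1}$ has kernel $H^0(K_Y-(s-2-r)H)$, which is zero under either alternative in (e). So the image of $vy$ does not lie in $B$. Therefore $T_1N\ne0$. ∎

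## 5. Curves with prescribed deficiency

**Proposition 5.1.** *Let $n,\ell\ge1$ and $\delta\in\mathbb Z$. Let $\mathcal U\subseteq\mathbb Z_{\ge0}^n$ be a finite set with $m_n\ge\delta$ for every $m\in\mathcal U$. Then there are triples $(Y,H,T)$, one for each $m\in\mathcal U$, such that:*

* (a) *$M\cong\bigoplus_{j=1}^nk(-j)^{m_j}$ as a $T$-module;*
* (b) *$h^1(nH)=m_n-\delta$;*
* (c) *the Hilbert function of $T$ does not depend on $m$;*
* (d) *$G=K_Y-nH$ satisfies $h^0(H\pm G)\ge\ell$ and $\deg H\ge2\deg G+2$.*

*Proof.* **Step 1: line bundles on a hyperelliptic curve.** Let $u\ge1$ be an integer bounding $|\delta|$ and all entries of all $m\in\mathcal U$. Put
$$b=2nu+1,\qquad g=nb+1-\delta\ge u+2.$$
Fix a hyperelliptic curve $\Gamma$ of genus $g$, with degree two pencil $\mathfrak g$. Recall that $h^0((a-1)\mathfrak g)=a$ for $0\le a\le g$.

Given $m\in\mathcal U$, choose general effective divisors $D_1,\dots,D_n$ on $\Gamma$ with $\deg D_j=jb-2(m_j-1)$. Put
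$$\pi_0=0,\qquad\pi_j=(m_j-1)\mathfrak g+D_j,\qquad\lambda_j=\pi_j-\pi_{j-1}.$$
For $J\subseteq\{1,\dots,n\}$ put $\lambda_J=\sum_{j\in J}\lambda_j$. Each $\lambda_j$ has degree $b$, so $\chi(\lambda_J)=\delta-(n-|J|)b$. This is negative when $|J|<n$.

We claim that for $|J|=j\ge1$,
$$h^0(\lambda_J)=\begin{cases}m_j&\text{if }J=\{1,\dots,j\},\\0&\text{otherwise.}\end{cases}\tag{5.1}$$
In the first case $\lambda_J=\pi_j$ and $\chi(\pi_j)\le m_j$, so (4.1) gives $h^0(\pi_j)=m_j$.

In the second case $|J|<n$, and $\lambda_J=\sum_{i=1}^n\epsilon_i\pi_i$ with $\epsilon_i\in\{0,\pm1\}$ and at least one $\epsilon_i=-1$. Write $\lambda_J=L+D^+$, where $D^+=\sum_{\epsilon_i=1}D_i$. The bundle $L$ does not involve the divisors $D_i$ with $\epsilon_i=1$, and $\deg L\le2nu-b<0$. So (4.1) gives $h^0(\lambda_J)=\max\{0,\chi(\lambda_J)\}=0$.

By semicontinuity, each of these finitely many conditions holds on a dense open set of tuples $(D_1,\dots,D_n)$. They therefore hold simultaneously, proving (5.1). Note also that $h^1(\pi_n)=m_n-\delta$.

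**Step 2: a complete intersection.** Let $W=(\mathbb P^1)^n\times\Gamma$, and put
$$L_i=\operatorname{pr}_i^*\mathcal O(-2)+\operatorname{pr}_\Gamma^*\lambda_i,\qquad L_J=\sum_{i\in J}L_i,\qquad G=K_W-\sum_{i=1}^nL_i.$$
The Künneth formula gives
$$H^q(W,L_J)\cong H^{q-|J|}(\Gamma,\lambda_J).\tag{5.2}$$
Fix a very ample line bundle $\Theta$ on $W$. Let $H$ be a multiple of $\Theta$, the same for all $m\in\mathcal U$, so large that:

* the section ring of $(W,H)$ is generated in degree one;
* each $H-L_i$ is very ample;
* $H^q(L_J+tH)=0$ for all $J$ when $t\ge1$ and $q\ge1$, and also when $t\le-1$ and $q\le n$;
* $H\pm G-\ell\Theta$ and $H-2G-2\Theta$ are globally generated.

The third condition is possible by Serre vanishing and Serre duality.

Let $Y$ be the intersection of general members of $|H-L_1|,\dots,|H-L_n|$. By Bertini's theorem it is a smooth connected curve. Let $T$ be the image of the section ring of $(W,H)$ in that of $(Y,H)$.

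Adjunction gives $K_Y=(nH+G)|_Y$. The fourth condition then gives (d), since $h^0(Y,\ell\Theta)\ge\ell$ and $\deg\Theta|_Y\ge1$.

**Step 3: cohomology.** Write $\mathcal F(j)=\mathcal F\otimes\mathcal O_W(jH)$. The Koszul resolution of $\mathcal O_Y$ has terms
$$\mathcal K_i=\bigoplus_{|J|=i}\mathcal O_W(L_J-iH).$$
Split it into exact sequences
$$0\to\mathcal Z_{i+1}\to\mathcal K_i\to\mathcal Z_i\to0,$$
where $\mathcal Z_0=\mathcal O_Y$, $\mathcal Z_n=\mathcal K_n$, and $\mathcal K_i=\mathcal Z_i=0$ for $i>n$.

Fix $j\ge1$. For $i<j$ the sheaf $\mathcal K_i(j)$ has no higher cohomology. The connecting maps are therefore isomorphisms
$$H^q(\mathcal Z_i(j))\cong H^{q+1}(\mathcal Z_{i+1}(j))\qquad(q\ge1,\ 0\le i<j).\tag{5.3}$$
For $i>j$ the sheaf $\mathcal K_i(j)$ has no cohomology in degrees at most $n$. Descending induction on $i$ gives $H^q(\mathcal Z_i(j))=0$ for $i>j$ and $q\le i$. Hence the natural maps are isomorphisms
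$$H^q(\mathcal K_j(j))\cong H^q(\mathcal Z_j(j))\qquad(q\le j).\tag{5.4}$$

*Proof of (a).* By (5.2)–(5.4),
$$M_j=H^1(\mathcal Z_1(j))\cong H^j(\mathcal Z_j(j))\cong H^j(\mathcal K_j(j))\cong\bigoplus_{|J|=j}H^0(\lambda_J).$$
By (5.1) this has dimension $m_j$ for $j\le n$, and it is zero for $j>n$.

Also $M_{j+1}\cong H^j(\mathcal Z_j(j+1))$ by (5.3). Multiplication by $v\in H^0(W,H)$ commutes with the connecting maps. By (5.4), the map $v:M_j\to M_{j+1}$ therefore factors through $H^j(\mathcal K_j(j+1))$, which is zero. Thus $T_1M=0$.

*Proof of (b).* By (5.3) and (5.2),
$$h^1(Y,nH)=h^{n+1}(\mathcal K_n(n))=h^1(\pi_n)=m_n-\delta.$$

*Proof of (c).* By (5.2) and (5.4), $H^q(\mathcal Z_j(j))=0$ for $q<j$. In particular $H^0(\mathcal Z_j(j))=0$. For $1\le i<j$, (5.3) gives
$$H^1(\mathcal Z_{i+1}(j))\cong H^{j-i}(\mathcal Z_j(j))=0.$$
Thus the sequence
$$0\to H^0(\mathcal K_{j-1}(j))\to\dots\to H^0(\mathcal K_0(j))\to T_j\to0$$
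is exact, and
$$\dim T_j=\sum_{i<j}(-1)^i\chi(\mathcal K_i(j)).$$
These Euler characteristics depend on the bundles $\lambda_i$ only through their degrees, which all equal $b$. So $\dim T_j$ is independent of $m$. ∎

## 6. Proof of Theorem A(1) and A(3)

Adjoining a variable changes neither the $h$-vector nor the type. By (2.1), it suffices to treat $d=2$.

For $s\le3$ every admissible sequence is sparse, so only (1) needs proof. For $s=2$, take the coordinate ring of a smooth plane cubic. For $s=3$, apply Proposition 4.1(b),(c) to a curve of genus at least $c_1$, with $H$ of large degree, $T=S$ and $e=c_1$.

Now let $s\ge4$ and $r=\lfloor s/2\rfloor-1\ge1$. We will use the following observation.

> (∗) If two rings given by Proposition 4.1 have the same defect, and their algebras $T$ have the same Hilbert function, then they have the same $h$-vector.

Indeed, Proposition 4.1(a) determines $h_0,\dots,h_{\lfloor s/2\rfloor}$, and the defect determines the remaining entries.

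### Existence

Put $e=c_{r+1}$ if $s$ is odd, and $e=1$ if $s$ is even. Apply Proposition 5.1 with
$$n=r,\qquad\ell=e+1,\qquad\delta=c_r-e,\qquad m=(c_1,\dots,c_r).\tag{6.1}$$
The resulting triple satisfies (H1). It satisfies (H2) by Proposition 5.1(d), since $K_Y=rH+G$. Moreover
$$h^1(rH)=e,\qquad h^1(\mathcal O_Y)\ge h^1((r-1)H)=h^0(H+G)>e.$$
So (H3) holds, $\nu_j=0$ for $j\le r$, and $\nu_{r+1}=e$. By Proposition 4.1(b),(c), we obtain an almost Gorenstein domain $R$ with defect $c$. This proves (1).

Suppose from now on that $c$ is not sparse. By symmetry, $c_pc_{p+1}>0$ for some $p$ with $1\le p\le r$.

### The case $p=r$

Here $c_r\ge1$ and $e\ge1$. Use the parameters (6.1) with $\mathcal U=\{m,m'\}$, where
$$m'=(c_1,\dots,c_{r-1},c_r-1).$$
This is allowed because $c_r-1\ge\delta$. The triple for $m$ gives an almost Gorenstein domain $R$ with defect $c$, as above.

The triple for $m'$ has $h^1(rH)=e-1$ and $h^1((r-1)H)>e$. It satisfies (H1)–(H3) for the same reasons as before. Now
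$$\nu_j=0\quad(j<r),\qquad\nu_r=1,\qquad\nu_{r+1}=e,$$
so the resulting domain $R'$ also has defect $c$. If $s$ is even, then $h^1(rH)=0$. Hence, for either parity of $s$, Proposition 4.1(e) shows that $R'$ is not almost Gorenstein.

By Proposition 5.1(c) and (∗), $R$ and $R'$ have the same $h$-vector.

### The case $p<r$

We construct two deficiency modules with the same Hilbert function, only one of which has trivial multiplication.

Choose $q\in\{3,4\}$ with $q+1\ne0$ in $k$, and put $n=q(r-1)+1$. Define $m\in\mathbb Z_{\ge0}^n$ by
$$m_{q(j-1)+1}=c_j\qquad(1\le j\le r),$$
with all other entries zero. Obtain $m'$ from $m$ by subtracting $1$ in positions $q(p-1)+1$ and $qp+1$, and adding $1$ in position $qp$. Apply Proposition 5.1 with $\mathcal U=\{m,m'\}$, $\delta=0$ and $\ell=c_{r+1}+1$.

Let $(Y_0,H_0,T^0)$ be either of the two triples. Write $S^0$ for its section ring and $M^0$ for its deficiency module, and put $G=K_{Y_0}-nH_0$.

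Choose $w\in T^0_{q+1}$ with reduced zero divisor, and let $Y\to Y_0$ be the cyclic cover $z^{q+1}=w$ in the total space of $H_0$. The curve $Y$ is smooth. It is connected because the cover is totally ramified over the zeros of $w$. Denoting pullbacks by the same letters, we have $K_Y=K_{Y_0}+qH_0$.

The section ring of $(Y,H_0)$ is $\widetilde S=S^0[z]/(z^{q+1}-w)$. It contains the standard graded algebra $\widetilde T=T^0[z]/(z^{q+1}-w)$. Since $T_1^0M^0=0$,
$$\widetilde S/\widetilde T\cong M^0\otimes_kk[z]/(z^{q+1}).$$

Put $H=qH_0$, and let $T$ be the $q$-th Veronese subring of $\widetilde T$. Then $(Y,H,T)$ is a triple. By Proposition 5.1(c), the Hilbert function of $T$ is the same for $m$ and $m'$.

A summand $k(-i)$ of $M^0$ contributes a direct summand of the new deficiency module $M$. It has as a basis the powers $z^a$ with $0\le a\le q$ and $q\mid i+a$. Two kinds of summand occur:

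* If $i=q(j-1)+1$, only $a=q-1$ occurs, and the summand is $k(-j)$.
* If $i=qp$, then $a=0$ and $a=q$ occur. The summand has one basis element in each of the degrees $p$ and $p+1$, and $z^q\in T_1$ maps the first to the second.

So for both triples, $\dim M_j=c_j$ for $1\le j\le r$ and $M_j=0$ for $j>r$. In particular (H1) holds. For $m$ we have $T_1M=0$, whereas for $m'$ we have $T_1M\ne0$.

Next, $K_Y=rH+H_0+G$. Pullback multiplies degrees by $q+1$ and does not decrease $h^0$. Proposition 5.1(d) therefore gives
$$\begin{aligned}
h^0((r+1)H-K_Y)&=h^0((q-1)H_0-G)>0,\\
(2r+1)\deg H-2\deg K_Y&=(q-2)\deg H_0-2\deg G\ge2,\\
h^1(rH)&=h^0(H_0+G)>c_{r+1}.
\end{aligned}$$
Thus (H2) holds. Take $e=c_{r+1}$ if $s$ is odd, and $e=h^1(rH)$ if $s$ is even. Then $e\le h^1(rH)\le h^1(\mathcal O_Y)$, so (H3) holds, $\nu_j=0$ for $j\le r$, and $\nu_{r+1}=e$.

Proposition 4.1 now gives two CM domains with defect $c$. By (∗) they have the same $h$-vector. The one coming from $m$ is almost Gorenstein by Proposition 4.1(c), and the one coming from $m'$ is not, by Proposition 4.1(d). This completes the proof of Theorem A. ∎

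## 7. A consequence for normal domains

Combining the two theorems gives a restriction on Hilbert functions with no almost Gorenstein hypothesis.

**Corollary 7.1.** *Let $c$ be a sparse admissible sequence whose partial sums satisfy $\gamma_i+\gamma_j>\gamma_{i+j}$ for some $i,j\ge0$ with $i+j\le s-2$. Then $c$ is the defect of a CM domain, but not of any normal CM domain.*

*Proof.* A CM domain with defect $c$ exists by Theorem A(1). Every such domain is almost Gorenstein by Theorem A(2), so it is not normal by Theorem B(1). ∎

**Example 7.2.** Let $Y\subset\mathbb P^3$ be a smooth rational quartic with coordinate ring $T$. Then $M=k(-1)$, and $\dim T_j=1,4,9$ for $j=0,1,2$. Proposition 4.1 with $s=5$ and $e=0$ gives a CM domain with defect $(0,1,0,1,0)$ and $h$-vector
$$(1,3,5,4,4,1).$$
This is the $h$-vector of Niesi and Robbiano's counterexample to Hibi's flawlessness conjecture [NR]. The defect is sparse and $2\gamma_1>\gamma_2$. Hence every CM domain with this $h$-vector is almost Gorenstein of type $3$, and none is normal.

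## References

[GTT] S. Goto, R. Takahashi, N. Taniguchi, *Almost Gorenstein rings – towards a theory of higher dimension*, J. Pure Appl. Algebra 219 (2015), 2666–2712.

[H] A. Higashitani, *Almost Gorenstein homogeneous rings and their h-vectors*, J. Algebra 456 (2016), 190–206.

[HM] Y. Hatasa, K. Matsushita, *Almost Gorenstein edge rings of bipartite graphs and their h-vectors*, arXiv:2611.01032.

[K] M. Kreuzer, *On the canonical module of a 0-dimensional scheme*, Canad. J. Math. 46 (1994).

[KMMNP] J. Kleppe, J. Migliore, R. Miró-Roig, U. Nagel, C. Peterson, *Gorenstein liaison, complete intersection liaison invariants and unobstructedness*, Mem. Amer. Math. Soc. 154 (2001).

[LM] M. Lasoń, M. Michałek, *Non-normal very ample polytopes – constructions and examples*, Exp. Math. 26 (2017).

[M] M. Miyazaki, *Non-Gorenstein locus and almost Gorenstein property of the Ehrhart ring of the stable set polytope of a cycle graph*, arXiv:2205.01409.

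[NR] G. Niesi, L. Robbiano, *Disproving Hibi's conjecture with CoCoA or projective curves with bad Hilbert functions*, in: Computational Algebraic Geometry, Progr. Math. 109, Birkhäuser, 1993.

[S1] R. P. Stanley, *Hilbert functions of graded algebras*, Adv. Math. 28 (1978), 57–83.

[S2] R. P. Stanley, *On the Hilbert function of a graded Cohen–Macaulay domain*, J. Pure Appl. Algebra 73 (1991), 307–314.
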